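# Distillable Entanglement Does Not Imply Key Agreement from Single-Copy Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies secret key agreement from a bipartite quantum state whose purification is held by an eavesdropper. Gisin and Wolf conjectured that every state with distillable entanglement also yields a key when its copies are measured separately and the outcomes are processed by public discussion. We disprove the conjecture. There are states with arbitrarily large distillable entanglement from which not even one secret bit can be obtained in this way. This holds even if only one legitimate user lacks a quantum memory and the eavesdropper applies one fixed measurement to each of her systems. Allowing joint measurements on blocks of any fixed size does not restore the implication. The proofs are analytic and rest on an operator version of the less-noisy order.

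## I. Introduction

In the source model of Maurer [1] and Ahlswede and Csiszár [2], two users, Alice and Bob, observe correlated random variables $X$ and $Y$. They try to agree on a key by public discussion, while an eavesdropper, Eve, observes a third variable $Z$. The largest achievable key rate is denoted by $S(X;Y\|Z)$.

In quantum cryptography, the source is a state $\rho$ shared by Alice and Bob, and Eve holds its purification. The users may first distill maximally entangled pairs and then measure them [3], which requires joint quantum operations on many copies. Alternatively, they may measure each copy on arrival and proceed classically, as practical systems do. If Eve also measures each copy, the second approach is an instance of the source model.

Gisin and Wolf [4] proposed that these two approaches succeed for the same states. In this work, we study the direction that has remained open. If $\rho$ is distillable, can Alice and Bob always obtain a key from single-copy measurements, whichever measurement Eve performs?

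### A. Related Work

Gisin and Wolf [4] prove that $\rho$ is entangled if and only if, for every measurement of Eve, some measurements of Alice and Bob give positive intrinsic information $I(X;Y\!\downarrow\!Z)$. They support the corresponding claim about distillability and key rates with examples; see also [5]. Acín, Masanes, and Gisin [6] establish it for all entangled two-qubit states, and hence for states that can be filtered into one from a single copy. They suggest that the equivalence holds in general. Watrous [7], however, shows that a distillable state may need arbitrarily many copies before such filtering is possible.

One direction of the proposed equivalence is known to fail. Some undistillable states yield a key [8], including states that Gisin and Wolf had used as evidence [9]. For the other direction, we know of no earlier proof or counterexample.

A counterexample requires a converse that covers every interactive protocol. For classical sources, Gohari, Günlü, and Kramer [10], building on Orlitsky and Wigderson [11], characterize positive key rates through Bhattacharyya coefficients. They also show that the key rate cannot decrease when Eve is replaced by a fictitious observer than whom she is *less noisy*. Pauwels, Gisin, and Renner [9] use this comparison to prove the existence of bound information, i.e., of sources with $S(X;Y\|Z)=0<I(X;Y\!\downarrow\!Z)$.

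The closest results to ours are of two kinds. In [12], [13], the key rate is shown to vanish for certain noisy states measured in *prescribed* bases, when Eve keeps her system quantum. In [14]–[16], it is shown to vanish under all protocols for certain entangled states, again when Eve holds the purification. These include Faisal's undistillable states with negative partial transpose [15]; see also [17]. Such states are necessarily undistillable. We need a converse that covers all measurements and a classical Eve, and that nevertheless applies to a distillable state.

### B. Contributions and Organization of the Paper

We construct states with arbitrarily large distillable entanglement that give no key when Bob processes his copies separately (Theorem 2). Alice is unrestricted, and Eve measures each copy before the discussion begins. For every $m$, we also construct a distillable state for which blocks of $m$ copies give no key (Theorem 3).

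The argument has two new ingredients. The first is a pair of converse certificates for a classical Eve. The two kinds cannot be combined under joint operations, but they can be combined when Bob measures separately (Theorem 1). The second is a construction of entangled states that have such certificates (Proposition 1).

Several ideas are borrowed. The use of a Bhattacharyya inequality and of a fictitious observer comes from [9]–[11]. Certificates built from local completely positive maps, a reference vector, and operator inequalities that survive tensor products appear in [14]–[16]. Activation by projection onto maximally entangled vectors follows [18], [19], and mixing two states that activate each other follows [20].

Section II gives the definitions and the converse. Section III states the main results. Section IV builds the states of Theorem 2, and Section V proves Proposition 1. Section VI concludes the paper, and the remaining proofs are in the appendices.

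### Notation and Conventions

All spaces are finite dimensional. Alice's system is $A$, Bob's is $B$, and $\mathcal H$ denotes an auxiliary space. The partial transpose $X^\Gamma$ acts on Bob's system only, never on auxiliary spaces. A state is PPT if $\rho^\Gamma\ge0$, and NPT otherwise. Its two-way distillable entanglement is $E_D(\rho)$. We write $|\phi\rangle=\sum_i|ii\rangle$ and $\phi=|\phi\rangle\langle\phi|$, so that $\phi^\Gamma$ is the swap operator.

We use two orders, indexed by $t\in\{0,1\}$:

$$X\succeq_0 Y\iff X\ge Y,\qquad X\succeq_1 Y\iff X^\Gamma\ge Y^\Gamma .$$

Their strict versions are written $\succ_t$. For each $t$, the property $X\succeq_t0$ is preserved by sums, by tensor products, and by congruences acting on auxiliary spaces. It also implies

$$\operatorname{Tr}_B[X(I\otimes b)]\ge0\quad\text{for all } b\ge0. \tag{1}$$

A *product operator* is an operator $e\otimes e'$ on $A\otimes B$ with $e,e'\ge0$. It is nonnegative in both orders. A *frame* is a finite family of product operators that sums to $I$ and spans all operators on $A\otimes B$. The product of two informationally complete measurements is a frame.

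## II. Preliminaries

### A. Problem Definition

**Definition 1 (Attack).** An *ensemble* is a finite family $\{\rho_z\}$ of positive semidefinite operators on $A\otimes B$. An *individual attack* on a state $\rho$ is an ensemble with $\sum_z\rho_z=\rho$.

Every such ensemble is produced by a measurement on the purifying system [21]. Eve applies this measurement to each of $n$ copies and records $Z^n$. We write $\rho_{z^n}=\rho_{z_1}\otimes\dots\otimes\rho_{z_n}$.

**Definition 2 (Protocol).** A *protocol* consists of finitely many rounds of local operations and public communication on $\rho^{\otimes n}$. It produces a transcript $C$ and private outputs $K_A$ and $K_B$. It is a *single-copy protocol* if each of Bob's quantum operations acts on one copy and on ancillas reserved for that copy. Bob may choose these operations using all of his classical data. Alice's operations are arbitrary.

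Once the transcript is fixed, the two users act independently. Hence there are operators $a_{c,i}\ge0$ on $A^{\otimes n}$ and $b_{c,j}\ge0$ on $B^{\otimes n}$ such that

$$\Pr\{C=c,K_A=i,K_B=j,Z^n=z^n\}=\operatorname{Tr}[\rho_{z^n}(a_{c,i}\otimes b_{c,j})]. \tag{2}$$

In a single-copy protocol, each $b_{c,j}$ is *separable over the copies*. That is, it is a sum, indexed by Bob's private records, of operators $b^{(1)}\otimes\dots\otimes b^{(n)}$ with positive semidefinite factors.

**Definition 3 (Defeat).** An attack *defeats* a class of protocols if the following holds for every $n$ and every protocol in the class with binary outputs. Eve can compute from $(C,Z^n)$ an estimate $G$ with

$$\Pr\{G\ne K_A\}\le\tfrac32\Pr\{K_A\ne K_B\}. \tag{3}$$

*Remark 1.* This excludes even one secret bit, and it forces the key rate to vanish under weak secrecy. Suppose that an $l$-bit key has error probability at most $\delta<1/3$ and satisfies $H(K_A|C,Z^n)\ge l-n\delta$. Applying (3) and Fano's inequality to each bit gives $H(K_A|C,Z^n)\le l\,H_b(3\delta/2)$, where $H_b$ is the binary entropy. Thus $l/n\le\delta/[1-H_b(3\delta/2)]$.

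### B. Converse Bound

The fictitious observer in our converse is described by the following object.

**Definition 4 (Model).** A *model of type $t$* is a triple $(\mathcal H,\Omega,J)$ with

$$\mathcal H=\bigoplus_j\mathcal H_j^A\otimes\mathcal H_j^B,\qquad \Omega\in\mathcal H,\qquad J=\bigoplus_j M_j^A\otimes M_j^B .$$

Here $M_j^A\ge0$ acts on $\mathcal H_j^A\otimes A$, and $M_j^B\succeq_t0$ acts on $\mathcal H_j^B\otimes B$. The vector $\Omega$ need not be normalized. The *marginal* of the model is the operator $\langle\Omega|J|\Omega\rangle$ on $A\otimes B$.

A model of type $t$ satisfies $J\succeq_t0$. Direct sums and tensor products of models of type $t$ are again models of type $t$.

**Definition 5 (Certificate).** An ensemble $\{\rho_z\}$ is *$t$-certified* if there are a model of type $t$ with marginal $\sum_z\rho_z$, and linear functionals $h_z:\mathcal H\to\mathbb C$ with $h_z\Omega=1$, such that

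$$-J\preceq_t E\preceq_t J,\qquad\text{where } E=\sum_z h_z^\dagger h_z\otimes\rho_z . \tag{4}$$

Condition (4) plays the role of the less-noisy order. The functionals $h_z$ let Eve estimate the fictitious observer's data linearly, although she may be unable to simulate them.

**Lemma 1.** *Every ensemble of product operators is $t$-certified for both values of $t$. For fixed $t$, certification is preserved by positive scaling, unions, tensor products, and embeddings of $A$ and $B$ into larger spaces.*

*Proof.* For product operators, take $J=E=\bigoplus_z\rho_z$, $\Omega=(1,\dots,1)$, and the coordinate functionals. Scaling and embedding are immediate, and unions correspond to direct sums. For tensor products, use

$$2(J_1\otimes J_2\pm E_1\otimes E_2)=(J_1+E_1)\otimes(J_2\pm E_2)+(J_1-E_1)\otimes(J_2\mp E_2).\qquad\blacksquare$$

**Theorem 1.**

*(a) An attack that is the union of a $0$-certified and a $1$-certified ensemble defeats all single-copy protocols.*

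*(b) An attack that is $t$-certified for some $t$ defeats all protocols.*

*Proof.* See Appendix A. $\blacksquare$

## III. Main Results

We first state the separation between entanglement distillation and single-copy key agreement. We then give the construction on which it rests.

### A. Distillable States Without a Key

**Theorem 2.** *For every $R>0$, there are a state $\rho$ with $E_D(\rho)\ge R$ and an individual attack on $\rho$ that defeats all single-copy protocols.*

*Proof.* The state is a mixture of a $0$-certified and a $1$-certified state, supported on orthogonal local subspaces. The two components are distillable when they are processed together. The details are in Section IV. $\blacksquare$

*Remark 2.* Let $X$ and $Y$ be the outcomes of any finite local measurements on this state, and let $Z$ be Eve's outcome. Then $S(X;Y\|Z)=0$ by Remark 1. This disproves the conjecture of [4]. Refining Eve's measurement to rank one does not change the conclusion.

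*Remark 3.* If both local measurements are informationally complete, then $(X,Y,Z)$ has bound information. Indeed, the infimum that defines $I(X;Y\!\downarrow\!Z)$ is attained [22]. If it were zero, some processing $\bar Z$ of $Z$ would make $X$ and $Y$ conditionally independent. By informational completeness, every conditional state $\rho_{\bar z}$ would then be a product operator, and $\rho$ would be separable.

*Remark 4.* The result also applies to channels. The marginal $\rho_A$ in our construction is invertible, so $(\rho_A^{-1/2}\otimes I)\rho(\rho_A^{-1/2}\otimes I)$ is the Choi operator of a channel. This operator is distillable, so the channel has positive two-way quantum capacity. Up to a constant factor in all probabilities, a channel use is reproduced by projecting Alice's input and her half of a Choi operator onto $|\phi\rangle$. Hence every protocol in which Bob measures the signals separately has probabilities of the form (2), and Appendix A gives (3). In particular, no prepare-and-measure protocol over this channel is secure, even against individual attacks.

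A quantum memory of bounded size does not restore the implication.

**Theorem 3.** *For every $m\ge1$, there are a distillable state and an individual attack on it with the following property. If the copies are grouped in advance into blocks of $m$, and Bob acts on one block at a time, then the attack defeats every such protocol.*

*Proof.* See Appendix B. $\blacksquare$

*Remark 5.* The state must depend on $m$. For a fixed distillable state, sufficiently large blocks can be converted into nearly perfect entangled pairs.

### B. A Family of Certified Ensembles

Consider a bipartite *core* system with a frame $\{f_y\}$, and $k$ copies of a bipartite *shield* system with a frame $\{e_z\}$.

**Proposition 1.** *Fix $t\in\{0,1\}$. Let $W=\sum_z w_ze_z\succ_t0$ be an operator on the shield, with real $w_z$, and let $\tau\ge0$ be an operator on the core. There is $\varepsilon>0$, depending only on $t$ and the shield data, with $\varepsilon|w_z|\le1/2$ for all $z$. There is $\kappa_0>0$, depending only on $t$ and the core data. For these constants, put*

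$$\nu_z=(1+\varepsilon w_z)e_z,\qquad N=\sum_z\nu_z=I+\varepsilon W .$$

*Then, for all $k\ge1$ and $0<\kappa\le\kappa_0$, the ensemble*

$$\{f_y\otimes\nu_{z_1}\otimes\dots\otimes\nu_{z_k}\}_{y,z^k}\ \cup\ \{\kappa\,\tau\otimes I\} \tag{5}$$

*is $t$-certified. Its sum is*

$$I\otimes N^{\otimes k}+\kappa\,\tau\otimes I . \tag{6}$$

*Proof.* See Section V. $\blacksquare$

*Remark 6.* It is essential that $\kappa_0$ does not depend on $k$. The first term of (6) is separable, but suitable tests make it exponentially small in $k$. The second term then dominates and reveals the entanglement of $\tau$.

## IV. Construction of the States

In this section, the core is a pair of qubits and $\tau=\phi$. Normalization constants are omitted where they play no role.

### A. An NPT State of Type 0

Let the shield be a pair of qubits, and take $t=0$ and $W=\phi+\frac12I\succ_00$. With $\varepsilon$, $N$, and $\kappa=\kappa_0$ from Proposition 1, define

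$$\eta_0\propto I\otimes N^{\otimes k}+\kappa\,\phi\otimes I . \tag{7}$$

The singlet is an eigenvector of $\phi^\Gamma$ with eigenvalue $-1$. It is therefore an eigenvector of $N^\Gamma$ with eigenvalue $1-\varepsilon/2$. This number lies in $[1/2,1)$, since $N\succeq_1I/2$.

The product of $k+1$ singlets is thus an eigenvector of the partial transpose of the right-hand side of (7), with eigenvalue $(1-\varepsilon/2)^k-\kappa$. We fix $k$ large enough to make this negative. Then $\eta_0$ is NPT and has a $0$-certified attack.

### B. An Activating State of Type 1

**Lemma 2.** *Let $\eta$ be an NPT state. There is $W\succ_10$ on the system of $\eta$ with the following property. Let $N=I+\varepsilon W$ be given by Proposition 1 with $t=1$. For every $\kappa>0$ and all sufficiently large $\ell$, the state*

$$\sigma\propto I\otimes N^{\otimes\ell}+\kappa\,\phi\otimes I \tag{8}$$

*satisfies $E_D(\sigma\otimes\eta^{\otimes\ell})>0$.*

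*Proof.* The full transpose $\eta^T$ is also NPT. Choose a vector $\psi$ with $\langle\psi|(\eta^T)^\Gamma|\psi\rangle=-2\theta<0$, and let

$$W=(|\psi\rangle\langle\psi|)^\Gamma+\theta I .$$

Then $W\succ_10$ and $\operatorname{Tr}[W\eta^T]=-\theta$. Since $N\ge I/2$,

$$q:=\operatorname{Tr}[N\eta^T]=1-\varepsilon\theta\in[1/2,1).$$

For each $i\le\ell$, Alice projects her halves of the $i$th shield and of the $i$th copy of $\eta$ onto $|\phi\rangle$. Bob does the same. Up to a constant, this replaces an operator $X$ on that shield by the number $\operatorname{Tr}[X\eta^T]$.

With positive probability, all projections succeed. The core is then left in a state proportional to $q^\ell I+\kappa\phi$. Its fidelity with the maximally entangled state is

$$\frac{q^\ell+2\kappa}{4q^\ell+2\kappa},$$

which exceeds $1/2$ as soon as $q^\ell<\kappa$. Every two-qubit state with fidelity above $1/2$ has positive distillable entanglement [3]. $\blacksquare$

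Apply the lemma with $\eta=\eta_0$, taking for $\kappa$ the constant $\kappa_0$ of Proposition 1 for $t=1$. The resulting state $\sigma$ has a $1$-certified attack.

**Proposition 2.** *The state $\eta_0$ is NPT, and $\sigma$ is PPT and entangled. Each of them admits an individual attack that defeats all protocols.*

*Proof.* The attacks defeat all protocols by Theorem 1(b). In particular, $\eta_0$ is undistillable. The state $\sigma$ is PPT because it is the marginal of a model of type $1$. If it were separable, Alice and Bob could prepare it themselves, and Lemma 2 would make $\eta_0$ distillable. $\blacksquare$

*Remark 7.* Entangled PPT and NPT states without a key are known when Eve holds the purification [14]–[16]. Proposition 2 shows that she can be entirely classical. Together with Lemma 2, it also shows that two states without a key can jointly have one, a possibility raised in [17].

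### C. Proof of Theorem 2

Let $r=E_D(\sigma\otimes\eta_0^{\otimes\ell})>0$, and choose an integer $L\ge2R/r$. Let $A_0\otimes B_0$ carry $\eta_0^{\otimes\ell L}$, and let $A_1\otimes B_1$ carry $\sigma^{\otimes L}$. On $(A_0\oplus A_1)\otimes(B_0\oplus B_1)$, define

$$\rho=\tfrac12\,\eta_0^{\otimes\ell L}\ \oplus\ \tfrac12\,\sigma^{\otimes L}. \tag{9}$$

By Lemma 1, the first summand has a $0$-certified ensemble and the second has a $1$-certified ensemble. Their union defeats all single-copy protocols by Theorem 1(a).

On the other hand, both users can find out locally which summand a copy belongs to, without disturbing it. Among $n$ copies, each summand occurs $n/2-o(n)$ times with high probability. Pairing them gives $Ln/2-o(n)$ copies of $\sigma\otimes\eta_0^{\otimes\ell}$. Hence $E_D(\rho)\ge Lr/2\ge R$. $\blacksquare$

## V. Proof of Proposition 1

We first outline the argument. Suppose that Eve's ensemble contains a frame with weights bounded below. She can then account for any strictly positive model of small weight $\varepsilon$. The cost of her linear estimates is of order $\varepsilon^2$, whereas the model provides a margin of order $\varepsilon$.

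Applied to the shields, this observation replaces $N^{\otimes k}$ by a model that contains the identity as a direct summand. The weight of this summand is $1$ for every $k$. A second application, inside that summand, absorbs the term $\kappa\tau\otimes I$.

### A. Strictly Positive Models

**Lemma 3.** *Every $W\succ_t0$ is the marginal of a model $(\mathcal H,\Omega,M)$ of type $t$ with $M\succeq_t\mu I$ for some $\mu>0$.*

*Proof.* Let $t=0$. Take copies $\mathcal H^A$ and $\mathcal H^B$ of $A$ and $B$. Put $M^A=\phi+\theta I$ on $\mathcal H^A\otimes A$ and $M^B=\phi+\theta I$ on $\mathcal H^B\otimes B$. For $\omega$ on $\mathcal H^A\otimes\mathcal H^B$, define

$$\Lambda_\theta(\omega)=\operatorname{Tr}_{\mathcal H^A\mathcal H^B}[(M^A\otimes M^B)(\omega\otimes I)].$$

This map preserves Hermiticity, and $\Lambda_0(\omega)=\omega^T$. For small $\theta>0$, it is therefore invertible, and $\omega=\Lambda_\theta^{-1}(W)$ is positive definite.

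Write $\omega=\sum_j|\Omega_j\rangle\langle\Omega_j|$. The model $M=\bigoplus_jM^A\otimes M^B$ with $\Omega=\bigoplus_j\Omega_j$ has marginal $W$ and satisfies $M\ge\theta^2I$.

For $t=1$, apply this construction to $W^\Gamma$ and replace $M^B$ by $(M^B)^\Gamma$. $\blacksquare$

### B. Absorbing a Model of Small Weight

**Lemma 4.** *Let $\{e_z\}$ be a frame. Let $(\mathcal H,\Omega,M)$ be a model of type $t$ with marginal $W$ and $M\succeq_t\mu I$, where $\mu>0$. There is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.*

*Let $\{\rho_u\}$ be an ensemble with sum $gI+\varepsilon W$, where $g\ge0$. Suppose that it contains, for every $z$, an element $p_ze_z$ with $p_z\ge1/2$. Then there are functionals $h_u$ on $\mathbb C\oplus\mathcal H$ with $h_u(1,\Omega)=1$ and*

$$\sum_uh_u^\dagger h_u\otimes\rho_u\ \preceq_t\ gI\oplus\varepsilon M . \tag{10}$$

*For the elements other than the $p_ze_z$, one may take $h_u(v_0,v)=v_0$.*

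*Proof.* Since the frame spans all operators, there are vectors $s_z\in\mathcal H$ such that

$$(\langle\Omega|\otimes I)M=\sum_z\langle s_z|\otimes e_z=:D .$$

For the element $p_ze_z$, define

$$h_z(v_0,v)=v_0+\frac{\varepsilon}{p_z}\langle s_z|v-v_0\Omega\rangle .$$

For every other element, let $h_u(v_0,v)=v_0$. All these functionals equal $1$ at $(1,\Omega)$.

Now change coordinates to $(v_0,v')$, with $v'=v-v_0\Omega$. This is an invertible congruence on the auxiliary space. The right-hand and left-hand sides of (10) become, respectively,

$$\begin{pmatrix}gI+\varepsilon W&\varepsilon D\\ \varepsilon D^\dagger&\varepsilon M\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}gI+\varepsilon W&\varepsilon D\\ \varepsilon D^\dagger&\varepsilon^2\sum_zp_z^{-1}|s_z\rangle\langle s_z|\otimes e_z\end{pmatrix}.$$

They differ only in the lower right block. Since $e_z\succeq_t0$ and $\sum_ze_z=I$,

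$$\sum_zp_z^{-1}|s_z\rangle\langle s_z|\otimes e_z\preceq_t2\max_z\|s_z\|^2\,I .$$

Thus (10) holds whenever $2\varepsilon\max_z\|s_z\|^2\le\mu$. $\blacksquare$

### C. The Shields

Lemma 3 gives a model $(\mathcal H_W,\Omega_W,M_W)$ with marginal $W$. Choose $\varepsilon$ small enough for Lemma 4 and such that $\varepsilon|w_z|\le1/2$ for all $z$. Applying that lemma to $\{\nu_z\}$ with $g=1$ gives

$$0\preceq_tE_S:=\sum_zh_z^\dagger h_z\otimes\nu_z\preceq_tI\oplus\varepsilon M_W .$$

The first inequality holds because the $\nu_z$ are product operators.

We take the $k$th tensor power and write $(\mathbb C\oplus\mathcal H_W)^{\otimes k}=\mathbb C\oplus\mathcal H_*$. This yields

$$0\preceq_tE_S^{\otimes k}\preceq_t(I\oplus\varepsilon M_W)^{\otimes k}=I\oplus J_* . \tag{11}$$

The reference vector is $(1,\Omega_W)^{\otimes k}=(1,\Omega_*)$. The triple $(\mathcal H_*,\Omega_*,J_*)$ is a model of type $t$ with marginal $N^{\otimes k}-I$. The functionals $h_{z^k}=h_{z_1}\otimes\dots\otimes h_{z_k}$ satisfy $h_{z^k}(1,\Omega_*)=1$.

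### D. The Core

Choose $\lambda>0$ such that $\tau+\lambda I\succ_t0$. Lemma 3 gives a model $(\mathcal H_\tau,\Omega_\tau,M_\tau)$ with this marginal. Let $\kappa_0$ be the smaller of $1/(2\lambda)$ and the constant of Lemma 4 for this model and the frame $\{f_y\}$. It depends neither on the shield nor on $k$.

For $\kappa\le\kappa_0$, the ensemble $\{f_y\}\cup\{\kappa\tau\}$ has sum $(1-\kappa\lambda)I+\kappa(\tau+\lambda I)$. Lemma 4 therefore gives functionals $h_y$ on $\mathbb C\oplus\mathcal H_\tau$ such that

$$\sum_yh_y^\dagger h_y\otimes f_y+\kappa\,\pi^\dagger\pi\otimes\tau\ \preceq_t\ J_Q:=(1-\kappa\lambda)I\oplus\kappa M_\tau . \tag{12}$$

Here $\pi$ is the coordinate functional of the summand $\mathbb C$. The model $J_Q$, with vector $\Omega_Q=(1,\Omega_\tau)$, has marginal $I+\kappa\tau$.

### E. Combining the Two Models

On $\mathcal H=(\mathbb C\oplus\mathcal H_\tau)\oplus\mathcal H_*$, define

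$$J=(J_Q\otimes I_{\rm shields})\oplus(I_{\rm core}\otimes J_*),\qquad\Omega=(\Omega_Q,\Omega_*).$$

This is a model of type $t$. Its marginal is

$$(I+\kappa\tau)\otimes I+I\otimes(N^{\otimes k}-I),$$

which equals (6).

Let $V_y:\mathcal H\to\mathbb C\oplus\mathcal H_*$ be the map $V_y(x,v)=(h_yx,v)$, so that $V_y\Omega=(1,\Omega_*)$. We assign the functional $h_{z^k}V_y$ to the element of (5) with index $(y,z^k)$. To the element $\kappa\tau\otimes I$, we assign $(x,v)\mapsto\pi x$, again denoted by $\pi$. All these functionals equal $1$ at $\Omega$.

Up to the order of tensor factors, the operator $E$ of Definition 5 is

$$E=\sum_yf_y\otimes V_y^\dagger E_S^{\otimes k}V_y+\kappa\,\pi^\dagger\pi\otimes\tau\otimes I . \tag{13}$$

We bound it from above as follows:

$$\begin{aligned}
E&\preceq_t\sum_yf_y\otimes V_y^\dagger(I\oplus J_*)V_y+\kappa\,\pi^\dagger\pi\otimes\tau\otimes I&&\text{(14a)}\\
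&=\Big[\Big(\sum_yh_y^\dagger h_y\otimes f_y+\kappa\,\pi^\dagger\pi\otimes\tau\Big)\otimes I\Big]\oplus(I\otimes J_*)&&\text{(14b)}\\
&\preceq_tJ,&&\text{(14c)}
\end{aligned}$$

where

- (14a) follows from (11) and $f_y\succeq_t0$;
- (14b) uses $\sum_yf_y=I$; and
- (14c) follows from (12).

For the lower bound, the sum over $y$ in (13) is $\succeq_t0$. Moreover, $\tau\succeq_t-\lambda I$ and $\kappa\lambda\le1/2$. Hence

$$E\succeq_t-\kappa\lambda\,\pi^\dagger\pi\otimes I\succeq_t-(1-\kappa\lambda)\,\pi^\dagger\pi\otimes I\succeq_t-J .$$

This establishes (4) and completes the proof of Proposition 1. $\blacksquare$

## VI. Summary and Concluding Remarks

We have shown that distillable entanglement, however large, does not guarantee a key from single-copy measurements. The obstruction needs only a classical eavesdropper and one legitimate user without a quantum memory. Together with [8], [9], this shows that both directions of the protocol-level correspondence proposed by Gisin and Wolf are false.

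Our states have large local dimensions, which we have not optimized. By [6], no two-qubit example exists, and the smallest possible dimension remains unknown. Our distillation step also uses two-way communication. We do not know whether a state with one-way distillable entanglement can defeat all single-copy protocols.

## Appendix A: Proof of Theorem 1

Part (b) follows from part (a). By Lemma 1, $\{\rho_{z^n}\}$ is $t$-certified, and we may regard it as an attack on a single copy of $\rho^{\otimes n}$. We therefore prove part (a).

For $a\ge0$ on $A^{\otimes n}$ and $b\ge0$ on $B^{\otimes n}$, write

$$p_{z^n}(a,b)=\operatorname{Tr}[\rho_{z^n}(a\otimes b)],\qquad p(a,b)=\sum_{z^n}p_{z^n}(a,b).$$

We show that, whenever $b_0$ and $b_1$ are separable over the copies,

$$\sum_{z^n}\sqrt{p_{z^n}(a_0,b_0)\,p_{z^n}(a_1,b_1)}\le\sqrt{p(a_0,b_1)\,p(a_1,b_0)}\,. \tag{15}$$

### A. An Operator Inequality

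Take the direct sum of the two certificates, and denote its data by $\Omega$, $J$, $E$, and $h_z$. For $b\ge0$ on one copy of $B$, let $J[b]=\operatorname{Tr}_B[J(I\otimes b)]$, and define $E[b]$ likewise.

Applying (1) in each summand gives $E[b]\le J[b]$. We also have $E[b]\ge0$, because $\rho_z\ge0$. Both inequalities are in the ordinary order on $\mathcal H\otimes A$, whatever the type of the summand. Consequently,

$$E[b^{(1)}]\otimes\dots\otimes E[b^{(n)}]\le J[b^{(1)}]\otimes\dots\otimes J[b^{(n)}].$$

Sum this inequality over the terms of an operator $b$ that is separable over the copies. Then multiply by $a\ge0$ and trace out $A^{\otimes n}$. With $h_{z^n}=h_{z_1}\otimes\dots\otimes h_{z_n}$, we obtain

$$\sum_{z^n}p_{z^n}(a,b)\,h_{z^n}^\dagger h_{z^n}\le\bigoplus_{j^n}\alpha_{j^n}(a)\otimes\beta_{j^n}(b), \tag{16}$$

where

$$\alpha_{j^n}(a)=\operatorname{Tr}_{A^{\otimes n}}\Big[\Big(\bigotimes_iM_{j_i}^A\Big)(I\otimes a)\Big]$$

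and $\beta_{j^n}(b)$ is defined in the same way from the operators $M_j^B$.

We have $\alpha_{j^n}(a)\ge0$ because all $M_j^A\ge0$. We have $\beta_{j^n}(b)\ge0$ by (1), applied to each copy in each term of $b$. Finally, the expectation of the right-hand side of (16) in $\Omega^{\otimes n}$ equals $p(a,b)$.

### B. Exchanging Bob's Operators

For positive definite matrices $P$ and $Q$, the geometric mean is

$$P\#Q=P^{1/2}(P^{-1/2}QP^{-1/2})^{1/2}P^{1/2}.$$

It is the largest Hermitian $X$ for which $\begin{pmatrix}P&X\\X&Q\end{pmatrix}\ge0$ [23], [24, Ch. 4]. It follows that $P\#Q=Q\#P$, and that

$$\langle v|P\#Q|v\rangle^2\le\langle v|P|v\rangle\langle v|Q|v\rangle\quad\text{for every }v.$$

The defining formula shows that the mean respects direct sums and tensor products.

Fix $\delta>0$. For $i,i'\in\{0,1\}$, let

$$P_{ii'}=\bigoplus_{j^n}\big(\alpha_{j^n}(a_i)+\delta I\big)\otimes\big(\beta_{j^n}(b_{i'})+\delta I\big).$$

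The mean factorizes and is symmetric in its second tensor factor. Hence

$$P_{00}\#P_{11}=P_{01}\#P_{10}. \tag{17}$$

Now define

$$X=\sum_{z^n}\sqrt{p_{z^n}(a_0,b_0)\,p_{z^n}(a_1,b_1)}\ h_{z^n}^\dagger h_{z^n}.$$

For $x,y\ge0$, the matrix $\begin{pmatrix}x&\sqrt{xy}\\ \sqrt{xy}&y\end{pmatrix}$ is positive semidefinite. Together with (16), this gives $\begin{pmatrix}P_{00}&X\\X&P_{11}\end{pmatrix}\ge0$. By maximality of the mean and (17), we get $X\le P_{01}\#P_{10}$.

Take expectations in $\Omega^{\otimes n}$, use $h_{z^n}\Omega^{\otimes n}=1$, and let $\delta\to0$. This proves (15).

### C. Eve's Estimate

Given $(c,z^n)$, Eve chooses the bit $G=i$ that maximizes $p_{z^n}(a_{c,i},b_{c,i})$. By (2),

$$\begin{aligned}
\Pr\{G\ne K_A,\ K_A=K_B\}&=\sum_{c,z^n}\min_ip_{z^n}(a_{c,i},b_{c,i})\\
&\le\sum_c\sqrt{p(a_{c,0},b_{c,1})\,p(a_{c,1},b_{c,0})}\\
&\le\tfrac12\Pr\{K_A\ne K_B\}.
\end{aligned}$$

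The first inequality uses $\min\{x,y\}\le\sqrt{xy}$ and (15). The second is the arithmetic–geometric mean inequality. Adding $\Pr\{K_A\ne K_B\}$ gives (3). $\blacksquare$

## Appendix B: Proof of Theorem 3

We work with unnormalized operators, as Lemma 1 permits. Let $\eta_0$ be the state of Section IV-A, and let $\{g_x\}$ be a frame on its system. Choose $\gamma>0$ so small that $\eta=\eta_0+\gamma I$ is still NPT. Eve's ensemble for $\eta$ is the union of her ensemble for $\eta_0$ and $\{\gamma g_x\}$.

Let $N$ be given by Lemma 2 for the normalization of $\eta$, and write

$$\sigma=\Sigma+\kappa\,\phi\otimes I,\qquad\Sigma=I\otimes N^{\otimes\ell}.$$

Eve's ensemble for $\sigma$ is (5), with $k=\ell$ and $\tau=\phi$. We choose $\kappa$ below, independently of $\ell$, and then take $\ell$ large enough for Lemma 2. The state $\rho\propto\eta\oplus\sigma$ is then distillable, as in Section IV-C.

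We claim that Eve can process the outcomes of her $m$ individual measurements so as to obtain a union of $0$-certified and $1$-certified ensembles for $\rho^{\otimes m}$. Theorem 1(a), applied to blocks, then proves the result.

Up to ordering and scaling, the summands of $\rho^{\otimes m}$ are the operators $\eta^{\otimes i}\otimes\sigma^{\otimes j}$ with $i+j=m$. If $j=0$, the ensemble is $0$-certified by Lemma 1. For $j\ge1$, put $\gamma'=\gamma^i/(2^j-1)$ and expand

$$\eta^{\otimes i}\otimes\sigma^{\otimes j}=(\eta^{\otimes i}-\gamma^iI)\otimes\Sigma^{\otimes j}+\sum_{\emptyset\ne U\subseteq\{1,\dots,j\}}\gamma'\,\Theta_U\otimes\Sigma^{\otimes(j-|U|)}. \tag{18}$$

Here $\Theta_U$ acts on the $i$ copies of $\eta$ and on the copies of $\sigma$ indexed by $U$. It is given by

$$\Theta_U=I\otimes N^{\otimes\ell|U|}+\frac{\kappa^{|U|}}{\gamma'}\,\tau_U\otimes I,\qquad\tau_U=\eta^{\otimes i}\otimes\phi^{\otimes|U|}. \tag{19}$$

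Eve processes her outcomes in two ways.

1. If all $m$ outcomes come from the terms $\gamma I$ and $\Sigma$, she attaches a uniformly random nonempty set $U$ to them.
2. If the outcome $\kappa\phi\otimes I$ occurs exactly on a nonempty set $U$, she forgets the outcomes on the copies of $\eta$.

After this processing, her ensemble splits according to (18).

The first term of (18) is a sum of tensor products of $\eta_0$, $\gamma I$, and $\Sigma$. Its ensemble is $0$-certified by Lemma 1.

The ensemble for $\Theta_U$ has the form (5). It has $\ell|U|$ shields and core operator $\tau_U$, and its core frame consists of products of the $g_x$ and the $f_y$. By Proposition 1, it is $1$-certified provided that $\kappa^{|U|}/\gamma'$ is at most the constant $\kappa_0$ of this core. Tensoring with the product ensemble of $\Sigma^{\otimes(j-|U|)}$ preserves this property.

There are finitely many pairs $(i,U)$, and their constants $\kappa_0$ do not depend on $\ell$. A single sufficiently small $\kappa>0$ therefore satisfies all these conditions. This proves the claim and Theorem 3. $\blacksquare$
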